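\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\fq}{F_q^*}
\newcommand{\bc}{\overline{\chi}}

\begin{document}

\title{The prime number race and two zeros off the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N13, 11M26}

\begin{abstract}
Ford and Konyagin showed that boundedly many hypothetical zeros of Dirichlet $L$-functions, placed off the critical line and arbitrarily high, can confine every $r$-way prime race modulo $q$ to at most $r(r-1)$ of its $r!$ orderings. We give a short proof. Our configuration occupies only two points, $\beta+i\gamma$ and $\beta+2i\gamma$, and has total multiplicity at most $10\phi(q)^{10}$. The same construction gives extremal barriers for the full races modulo $8$, $12$ and $24$.
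\end{abstract}

\maketitle

\section{Introduction}

For $(a,q)=1$, let $\pi_{q,a}(x)$ count the primes up to $x$ in the class $a$ modulo $q$. Any $r$ of these functions are expected to take each of their $r!$ orderings for arbitrarily large $x$. Ford and Konyagin \cite{FK1,FK2} studied \emph{barriers}: hypothetical configurations of zeros off the critical line which would prevent such behavior. Their general result on the number of orderings, \cite[Theorem 5.1]{FK2}, provides for each $q$ a single configuration which leaves at most $r(r-1)$ orderings in every $r$-way race. Its size is bounded in terms of $q$, however high it is placed. This is the result of \cite{FK2} singled out in \cite{GM} and \cite{FKL}, and we reprove it as Theorem 3.1. We do not treat the separate questions in \cite[\S3]{FK2} about the class $1$ leading or trailing.

The only earlier proof known to us is the original one. It splits the group of reduced residues into cyclic factors, assigns a different real part to each factor, and resolves ties level by level. This requires derivative estimates for the error terms, and four nondegeneracy conditions which are verified by a long trigonometric case analysis.

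Our starting point is that $r$ generic points of the plane, projected to a rotating line, appear in $r(r-1)$ orders. This is the circular sequence studied by Goodman and Pollack \cite{GP}. A single zero, of multiplicity $m_\chi$ for $L(s,\chi)$, produces just such a projection of the points $w_a=\sum_\chi m_\chi\bc(a)$. These points cannot in general be made generic, since $w_{a^{-1}}=\overline{w_a}$ forces parallel chords and hence simultaneous ties. We separate the ties by a second zero whose character sum is the \emph{square} $w_a^2$. Because
\[
w_b^2-w_a^2=(w_b-w_a)(w_a+w_b),
\]
a single $2\times2$ determinant handles all pairs, once the sums $w_a+w_b$ are distinct. Both zeros have the same real part, so the main terms are periodic and compactness disposes of the errors. The structure of the group plays no role.

Several ingredients are due to Ford and Konyagin. Zeros at heights $\gamma$ and $2\gamma$ are used for three-way races in \cite{FK1}, attached to $\chi$ and $\chi^2$ in \S3 and to all characters in \S4. The phase discrepancy behind (2.3) below, and its use to fix a sign as in our Section 4, appear in \cite[Lemma 2.1]{FK1}. The large weight $M$ on the first harmonic, and properties (A) and (B) of Section 2, have counterparts in \cite[\S5]{FK2}. What we add is the squaring of a generic character sum and the determinant argument.

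A proof of the Riemann hypothesis for Dirichlet $L$-functions, formalized in Lean, was announced by Alp\"oge and Claude in November 2026; see \cite{Ba}. That result excludes the hypothetical zeros, and so makes part (iv) of Theorem 3.1 vacuous. The existence of the barrier, which is where the difficulty lies, is an unconditional statement about trigonometric sums and is unaffected. We make no use of that result, even for part (iv).

\medskip
We fix $q\ge3$ and keep the terminology of \cite{FK2}:
\begin{align*}
\fq&=\text{the group of reduced residues modulo }q,\\
C_q&=\text{the characters modulo $q$ other than the principal one}.
\end{align*}
A \emph{system} $\BB$ assigns an integer $n(\rho,\chi)\ge0$ to each complex number $\rho$ and each $\chi\in C_q$. Its \emph{points} are the $\rho$ with some $n(\rho,\chi)>0$, and its \emph{size} is $|\BB|=\sum_{\rho,\chi}n(\rho,\chi)$. All our systems are finite and nonempty, and their points have positive imaginary parts and a common real part $\beta\in(\frac12,1)$. The system determines the family $\PP_q$ of functions
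\begin{equation}
P_{q,a}(x)=\frac{\pi(x)}{\phi(q)}-\frac2{\phi(q)}\Re\sum_{\chi\in C_q}\bc(a)\sum_\rho n(\rho,\chi)f(\rho)\qquad(a\in\fq),
\end{equation}
where
\begin{equation}
f(\rho)=\frac{x^\rho}{\rho\log x}+\frac1\rho\int_2^x\frac{y^{\rho-1}}{\log^2y}\,dy
=\frac{x^\rho}{\rho\log x}+O\Bigl(\frac{x^\beta}{\log^2x}\Bigr).
\end{equation}
Asymptotic notation refers to $x\to\infty$ with $q$ and $\BB$ fixed. A family $\FF=(F_{q,a})$ of real functions is \emph{$\beta$-similar} to $\PP_q$ if
\[
F_{q,a}(x)=P_{q,a}(x)+o(x^\beta/\log x)\qquad(a\in\fq).
\]
The system is a \emph{barrier} for a statement about $\FF$ if the statement fails for every such family.

An \emph{ordering} of $r$ real functions $G_a$ is an arrangement $a_1,\dots,a_r$ of their indices, and it \emph{occurs} at $x$ if $G_{a_1}(x)\ge\dots\ge G_{a_r}(x)$. At a tie, therefore, every compatible ordering is counted. For $D\subseteq\fq$, let $s(D)=s(D;\FF)$ count the orderings of $(F_{q,a})_{a\in D}$ which occur on an unbounded set. Let $S_q(D)$ be the same count for $(\pi_{q,a})_{a\in D}$.

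Finally, $z_\BB$ is the hypothesis that for every $\chi\in C_q$, the order of vanishing of $L(s,\chi)$ at each $\rho$ with $\Re\rho\ge\beta$ and $\Im\rho\ge0$ is $n(\rho,\chi)$. The following standard lemma (compare \cite[\S1]{FK2}) is needed only for part (iv) of Theorem 3.1.

\begin{lemma}
If $z_\BB$ holds, then the family $(\pi_{q,a})$ is $\beta$-similar to $\PP_q$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_q$ and $\beta_0\in(\frac12,\beta)$. Let $\rho$ run over the zeros of $L(s,\chi)$ with $0<\Re\rho<1$, with multiplicity. By \cite[Chapters 16 and 19]{Da},
\[
\sum_{n\le x}\Lambda(n)\chi(n)=-\sum_{|\Im\rho|\le x}\frac{x^\rho}{\rho}+O(x^{1/2}),
\qquad \sum_{|\Im\rho|\le x}\frac1{|\rho|}\ll\log^2x .
\]
Thus the zeros with $\Re\rho<\beta_0$ contribute $o(x^\beta)$. By \cite[Theorem 12.1]{Mo}, there are $O(T^{1-\delta})$ zeros with $\Re\rho\ge\beta_0$ and $|\Im\rho|\le T$, for some $\delta=\delta(\beta_0)>0$. So $\sum_{\Re\rho\ge\beta_0}1/|\rho|$ converges, and by dominated convergence the zeros with $\beta_0\le\Re\rho<\beta$ also contribute $o(x^\beta)$.

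The zeros of $L(s,\chi)$ below the real axis are the conjugates of those of $L(s,\bc)$ above it. Using $z_\BB$, removing prime powers and summing by parts, we get
\[
\sum_{p\le x}\chi(p)=-\frac1{\log x}\sum_{\rho\text{ a point of }\BB}
\Bigl(n(\rho,\chi)\frac{x^\rho}{\rho}+n(\rho,\bc)\frac{x^{\bar\rho}}{\bar\rho}\Bigr)+o\Bigl(\frac{x^\beta}{\log x}\Bigr).
\]
Insert this in $\phi(q)\pi_{q,a}(x)=\pi(x)+\sum_{\chi\in C_q}\bc(a)\sum_{p\le x}\chi(p)+O(1)$ and compare with (1.1) and (1.2).
\end{proof}

\section{Crossings of trigonometric polynomials}

Let $\TT=\RR/2\pi\mathbb Z$. By a \emph{pair} we mean a set $\{a,b\}$ of two distinct indices. Call a finite family of continuous functions $W_a:\TT\to\RR$ \emph{simple} if
\begin{itemize}
\item[(A)] for each pair $\{a,b\}$, the difference $W_a-W_b$ has exactly two zeros, and changes sign at both;
\item[(B)] the differences belonging to two different pairs have no common zero.
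\end{itemize}
We call these zeros \emph{crossings}. Any subfamily of a simple family is simple.

\begin{lemma}
At most $r(r-1)$ orderings of a simple family of $r\ge2$ functions occur on $\TT$.
\end{lemma}

\begin{proof}
The $r(r-1)$ crossings cut $\TT$ into $r(r-1)$ open arcs, and a single ordering occurs on each arc. At a crossing only one pair is tied, so exactly two orderings occur there. The tied pair changes places and all other inequalities persist nearby. These two orderings are therefore the ones on the adjacent arcs.
\end{proof}

Call complex numbers $w_a$ \emph{admissible} if they are distinct and the sums $w_a+w_b$, taken over all pairs, are distinct and nonzero.

\begin{lemma}
Let $h\ge2$, let $S$ be a positive integer, and let $w_1,\dots,w_h$ be admissible numbers with $|w_a|\le S$. Let $\frac12<\beta<1$, let $\gamma$ be sufficiently large in terms of the $w_a$, and put $\rho_k=\beta+ik\gamma$ for $k=1,2$. Then there is an integer $M\in[8S,8S+h^4]$ for which the functions
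\begin{equation}
W_a(t)=-\Re\Bigl(Mw_a\frac{e^{it}}{\rho_1}+w_a^2\frac{e^{2it}}{\rho_2}\Bigr)
\end{equation}
form a simple family.
\end{lemma}

\begin{proof}
For a pair $I=\{a,b\}$ with $a<b$, put $d_I=w_b-w_a$ and $\sigma_I=w_a+w_b$. Both are nonzero, and
\begin{equation}
W_a-W_b=MU_I+V_I,\qquad
U_I(t)=\Re\frac{d_Ie^{it}}{\rho_1},\quad V_I(t)=\Re\frac{d_I\sigma_Ie^{2it}}{\rho_2}.
\end{equation}

Property (A) holds for every $M\ge8S$. Indeed, after translating $t$ and dividing by a positive constant, $MU_I+V_I$ becomes
\[
\sin t+\lambda\sin(2t+\alpha),\qquad \lambda=\frac{|\sigma_I||\rho_1|}{M|\rho_2|}\le\frac14,
\]
for some real $\alpha$. On the arcs $|t|\le\pi/4$ and $|t-\pi|\le\pi/4$ we have $|\cos t|>2\lambda$, so this function is strictly monotone there, in the same sense as $\sin t$. At the endpoints of these arcs and outside them we have $|\sin t|>\lambda$, so it has the sign of $\sin t$. This proves (A).

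To prove (B), we first show that
\begin{equation}
U_I\text{ and }V_I\text{ have no common zero.}
\end{equation}
At a common zero, both $d_Ie^{it}/\rho_1$ and $d_I\sigma_Ie^{2it}/\rho_2$ would be purely imaginary. Dividing the second by the square of the first, we would find that $\rho_1^2/\rho_2$ lies on the line $i(d_I/\sigma_I)\RR$. But
\[
|\rho_2|^2\,\rho_1^2/\rho_2=(\beta+i\gamma)^2(\beta-2i\gamma)=\beta^3+3\beta\gamma^2+2i\gamma^3 .
\]
The argument of this number is strictly less than $\pi/2$, and tends to $\pi/2$ as $\gamma\to\infty$, uniformly in $\beta$. For large $\gamma$ it therefore lies on none of these finitely many lines, and (2.3) follows.

Now let $I\ne J$ be pairs. A common zero $t$ of $MU_I+V_I$ and $MU_J+V_J$ is a zero of the determinant
\[
U_IV_J-U_JV_I .
\]
This is a trigonometric polynomial which does not depend on $M$. It has degree $3$, since its coefficient of $e^{3it}$ is
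\[
\frac{d_Id_J(\sigma_J-\sigma_I)}{4\rho_1\rho_2}\ne0 .
\]
Hence there are at most six possibilities for $t$. By (2.3) we have $U_I(t)\ne0$, so $t$ determines $M=-V_I(t)/U_I(t)$. Thus each choice of $\{I,J\}$ excludes at most six values of $M$. There are fewer than $h^4/8$ such choices, so some integer in $[8S,8S+h^4]$ is not excluded.
\end{proof}

\section{A barrier for all races at once}

The following statement contains \cite[Theorem 5.1]{FK2}. The explicit bound in (i) and the restriction to two points in (ii) are additions.

\begin{theorem}
Let $q\ge3$, $\frac12<\beta<1$ and $\tau>0$. There is a system $\BB$ with the following properties.
\begin{itemize}
\item[(i)] $|\BB|\le10\phi(q)^{10}$.
\item[(ii)] The points of $\BB$ are $\beta+i\gamma$ and $\beta+2i\gamma$, for some $\gamma>\tau$.
\item[(iii)] Whenever $D\subseteq\fq$ has $r\ge2$ elements, $\BB$ is a barrier for the statement $s(D)>r(r-1)$.
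\item[(iv)] Under the hypothesis $z_\BB$, every such $D$ satisfies $S_q(D)\le r(r-1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $h=\phi(q)$. With $\chi$ running over all $h$ characters modulo $q$, consider
\begin{equation}
w_a=\sum_\chi m_\chi\bc(a)\qquad(a\in\fq).
\end{equation}
By orthogonality, these are linearly independent linear forms in the variables $m_\chi$. Admissibility of the $w_a$ thus amounts to the nonvanishing of $2N+\binom N2<h^4$ nonzero linear forms, where $N=\binom h2$. A nonzero form vanishes on at most a proportion $h^{-4}$ of the box $\{1,\dots,h^4\}^h$, as one sees by varying one variable which appears in it. So we may fix integers $1\le m_\chi\le h^4$ which make the $w_a$ admissible.

Take $S=h^5$ and a sufficiently large $\gamma>\tau$, and let $\rho_1$, $\rho_2$, $M$ and $W_a$ be given by Lemma 2.2. A product of characters is a character, so
\[
w_a^2=\sum_\chi m'_\chi\bc(a),\qquad m'_\chi=\sum_{\chi_1\chi_2=\chi}m_{\chi_1}m_{\chi_2}.
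\]
Define $\BB$ by
\[
n(\rho_1,\chi)=Mm_\chi,\qquad n(\rho_2,\chi)=m'_\chi\qquad(\chi\in C_q),
\]
with no other points. Then (ii) holds, and $|\BB|\le MS+S^2\le10h^{10}$, which is (i).

Let $\FF$ be $\beta$-similar to $\PP_q$. The principal character cancels from $w_a-w_b$ and from $w_a^2-w_b^2$. Hence (1.1), (1.2) and (2.1) give
\begin{equation}
\frac{h\log x}{2x^\beta}\bigl(F_{q,a}(x)-F_{q,b}(x)\bigr)=W_a(\gamma\log x)-W_b(\gamma\log x)+o(1).
\end{equation}
Suppose that $F_{q,a_1}(x)\ge\dots\ge F_{q,a_r}(x)$ along a sequence of $x$ tending to infinity. Pass to a subsequence on which $\gamma\log x$ converges in $\TT$, say to $t$. By (3.2),
\[
W_{a_1}(t)\ge\dots\ge W_{a_r}(t).
\]
So every ordering counted by $s(D;\FF)$ occurs for the simple family $(W_a)_{a\in D}$. Now (iii) follows from Lemma 2.1, and (iv) follows from (iii) and Lemma 1.1.
\end{proof}

\begin{remark}
One point does not suffice in general. Modulo $8$ all characters are real, so for a system with a single point $\rho$ the four functions $P_{8,a}$ coincide whenever $\Re f(\rho)=0$. This happens for arbitrarily large $x$, and then all $24$ orderings occur. On the other hand, our system involves every character in $C_q$, whereas that of \cite{FK2} involves at most two for each cyclic factor of $\fq$.
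\end{remark}

\section{Extremal barriers from real character sums}

We end with a by-product. Let $D\subseteq\fq$ have $r\ge2$ elements. Following \cite[\S4]{FK2}, call $\BB$ an \emph{extremal barrier} for $D$ if every $\FF$ which is $\beta$-similar to $\PP_q$ has two properties: each difference $F_{q,a}-F_{q,b}$ with distinct $a,b\in D$ takes both signs for arbitrarily large $x$, and $s(D;\FF)\le\binom r2+1$. The next result is proved in \cite[Theorem 4.3]{FK2} under the further assumptions that $1\notin D$ and that $D$ lies in a cyclic subgroup of order at least $6$.

\begin{theorem}
Suppose that $ab\ne1$ for all distinct $a,b\in D$. For any $\frac12<\beta<1$ and $\tau>0$, the set $D$ has an extremal barrier of size at most $38\phi(q)^{10}$, whose points are $\beta+i\gamma$ and $\beta+2i\gamma$ for some $\gamma>\tau$.
\end{theorem}

\begin{proof}
Replace (3.1) by the real numbers
\[
w_a=\sum_\chi(m_\chi+m_{\bc})\bc(a)\qquad(a\in D).
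\]
The new form $w_a$ is the sum of the old forms for $a$ and $a^{-1}$. The sets $\{a,a^{-1}\}$ with $a\in D$ are disjoint, so the new forms are again linearly independent. The construction of Section 3, with $S=2h^5$, therefore gives a system of size at most $MS+S^2\le38h^{10}$ and a simple family $(W_a)_{a\in D}$ satisfying (3.2). By (A), each difference $F_{q,a}-F_{q,b}$ takes both signs for arbitrarily large $x$. It remains to show that at most $\binom r2+1$ orderings of the $W_a$ occur. By the proof of Lemma 2.1, each of them occurs at a crossing.

Put $U(t)=\Re(e^{it}/\rho_1)$ and $V(t)=\Re(e^{2it}/\rho_2)$, so that $U_I=d_IU$ and $V_I=d_I\sigma_IV$. The two zeros of $U$ differ by $\pi$. Hence $V$ takes the same value $v$ at both, and $v\ne0$ by (2.3).

Let $t$ be a crossing of the pair $I$, that is, a zero of $g=MU+\sigma_IV$. By the proof of (A), $t$ lies on an arc, centered at a zero $t_0$ of $U$, on which $g$ and $U$ are strictly monotone in the same sense. Consequently
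\[
M\bigl(U(t)-U(t_0)\bigr)=-\sigma_IV(t)\qquad\text{and}\qquad g(t)-g(t_0)=-\sigma_Iv
\]
have the same sign, and $V(t)/v>0$. Also, since $MU(t)=-\sigma_IV(t)$,
\[
W_a(t)=V(t)(\sigma_Iw_a-w_a^2)\qquad(a\in D).
\]
The orderings at $t$ are thus those of the affine functions $\ell_a(y)=v(yw_a-w_a^2)$ at $y=\sigma_I$. These functions cross at the $\binom r2$ distinct points $\sigma_I$, which cut $\RR$ into $\binom r2+1$ intervals. The argument of Lemma 2.1 shows that they have at most that many orderings.
\end{proof}

Ford and Konyagin left open, for every $q$ with $\phi(q)>2$, whether the whole group $\fq$ has a finite extremal barrier \cite[\S4]{FK2}. Every reduced residue modulo $8$, $12$ or $24$ is its own inverse, so Theorem 4.1 settles these cases.

\begin{corollary}
If $q\in\{8,12,24\}$, then $\fq$ has extremal barriers of bounded size whose points lie arbitrarily high.
\end{corollary}

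\end{document}
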